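\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}

\begin{document}
\title[Manifolds as collapsing limits]{Topological manifolds of dimension at most eight as collapsing limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed topological manifolds of dimension five, six or seven are limits of Cheeger deformations: exactly those whose Kirby--Siebenmann class has an integral lift. A closed orientable eight-manifold underlies a smooth orbifold exactly when this class has an integral lift and its square vanishes. All these manifolds are Gromov--Hausdorff limits of smooth manifolds with sectional curvature at least $-1$. In particular, every triangulable five-manifold and every simply connected six-manifold is such a limit. So is every PL manifold of dimension at most eight, including Milnor's $E_8$-manifold and the Eells--Kuiper planes. The main new ingredient is that every exotic seven-sphere bounds a contractible orbifold.
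\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Suppose that closed Riemannian manifolds of a fixed dimension, with $\sec\geq-1$, converge in the Gromov--Hausdorff sense to a compact Alexandrov space. If the dimension does not drop, the limit is homeomorphic to a smooth manifold, by Perelman's stability theorem \cite{Kapovitch}. Ge and Qian \cite{GQ} showed that when the dimension drops, the limit can be a topological manifold with no smooth structure. Their examples raise the question of which topological manifolds occur. We give a general realization theorem in dimensions up to eight. In dimensions up to seven it is a complete answer for collapse along the orbits of a compact group.

We call a compact space $X$ a \emph{collapsing limit} if there are a closed smooth manifold $M$ with $\dim M>\dim X$ and metrics $g_j$ on $M$ such that
\begin{equation*}
\sec(g_j)\geq-1,\qquad (M,g_j)\xrightarrow{\mathrm{GH}}(X,d)
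\end{equation*}
for a metric $d$ inducing the topology of $X$. We call $X$ an \emph{orbit space} if it is homeomorphic to $M/G$ for a smooth action of a compact Lie group on a closed manifold. Connected orbit spaces are exactly the limits of Cheeger deformations, and they include the underlying spaces of closed connected orbifolds; see Proposition \ref{prop:collapse}.

A topological manifold $X^n$ with $n\geq5$ has a PL structure if and only if its Kirby--Siebenmann class $\ks(X)\in H^4(X;\Z/2)$ vanishes \cite{KS}. We say that $\ks(X)$ is \emph{integral} if it is the reduction of a class in $H^4(X;\Z)$. Closed manifolds in the statements below are connected.

\begin{theorem}\label{thm:realization}
Let $X^n$ be a closed topological manifold with $5\leq n\leq8$, orientable if $n=8$. Suppose that
\begin{equation}\label{eq:conditions}
\ks(X)\ \text{is integral},\qquad \ks(X)^2=0.
\end{equation}
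Then $X$ is homeomorphic to the underlying space of a closed smooth orbifold. In particular, $X$ is a collapsing limit.
\end{theorem}

The second condition is automatic for $n\leq7$. Both conditions are necessary, in the following sense.

\begin{theorem}\label{thm:obstruction}
Let $X^n$ be a closed topological manifold with $n\geq5$. If $X$ is an orbit space, then $\ks(X)$ is integral. If $n=8$ and $X$ is orientable and underlies a smooth orbifold, then also $\ks(X)^2=0$.
\end{theorem}

For $n=5,6,7$, it is therefore equivalent that $X$ be a limit of Cheeger deformations, that $X$ underlie an orbifold, and that $\ks(X)$ be integral. For orientable eight-manifolds, \eqref{eq:conditions} characterizes the underlying spaces of orbifolds.

\begin{corollary}\label{cor:low}
A closed topological five-manifold is an orbit space if and only if it can be triangulated. Every closed triangulable five-manifold, and every closed simply connected topological six-manifold, is a collapsing limit.
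\end{corollary}

Dimension eight is the first in which a PL manifold can fail to be smoothable. The obstruction lies in the group $\Theta_7\cong\Z/28$ of homotopy seven-spheres, and it does not appear in \eqref{eq:conditions}. The reason is the following theorem.

\begin{theorem}\label{thm:spheres}
Every smooth homotopy seven-sphere is the boundary of a compact smooth orbifold whose singular set lies in the interior and whose underlying space is homeomorphic to $D^8$. Consequently every closed PL manifold of dimension at most eight, orientable or not, underlies a smooth orbifold and is a collapsing limit.
\end{theorem}

This applies to the classical nonsmoothable examples: Milnor's three-connected eight-manifold with intersection form $E_8$, and the eight-dimensional projective planes of Eells and Kuiper \cite{EK}. The nontrivial local groups of our orbifolds are the binary icosahedral group $I^*$ and $I^*\times I^*$. Their orders are prime to $7$, yet they absorb an obstruction of order $28$.

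The limits in \cite{GQ} are products of particular four-dimensional orbifolds with spheres or tori, and related bundles. All have nonzero Kirby--Siebenmann class. They are obtained with collapse codimension three and, in the examples with finite fundamental group, with a positive Ricci bound. We claim neither property here. Galaz-Garc\'ia and Zarei \cite{GZ} put Alexandrov metrics on topological manifolds of cohomogeneity one, and the question of which topological manifolds carry Alexandrov metrics is recorded in \cite[Example 5.2]{AT}. Ouyang \cite{Ouyang} has announced a positively curved metric on the Gromoll--Meyer sphere. The cone over it is an Alexandrov space, but this does not supply a smooth approximation. Lange \cite{Lange} determined the local groups of the orbifolds that are topological manifolds. Our theorems address the corresponding global question.

The local ingredient, as in \cite{GQ}, is the cone over the Poincar\'e homology sphere. Inserting cones over homology spheres along a cycle dual to $\ks(X)$ is the idea behind the triangulation theory of Siebenmann, Galewski--Stern and Matumoto \cite{Siebenmann70,GS,Matumoto}. A lower curvature bound leaves only the Poincar\'e sphere available, and an orbifold structure forces the cones to form a bundle with structure group $SO(3)$.

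We compute the topological characteristic classes of such a bundle. If it is associated to a vector bundle $V$ of rank three, then its Euler class is $30p_1(V)$ and its first Pontryagin class is $181p_1(V)$. For Theorem \ref{thm:realization} we construct a submanifold dual to $\ks(X)$ whose normal bundle has exactly these classes. For Theorem \ref{thm:spheres} we combine twisted cone bundles with transverse crossings of singular strata. This gives a closed spin orbifold of signature $8$ whose other relevant characteristic numbers vanish. Surgery in its regular part, following Kervaire and Milnor \cite{KM}, then produces the contractible filling.

Section \ref{sec:cones} introduces the orbifolds and computes the characteristic classes. Section \ref{sec:spheres} proves Theorem \ref{thm:spheres}, and Section \ref{sec:realization} proves Theorem \ref{thm:realization}. Section \ref{sec:obstruction} contains the proofs of Theorem \ref{thm:obstruction} and Corollary \ref{cor:low}.

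\section{Poincar\'e orbifolds and cone bundles}\label{sec:cones}

Orbifolds are smooth and effective, and we use the same letter for an orbifold and its underlying space. The symbol $p_1$ denotes the rational Pontryagin class for a topological manifold and the integral class for a vector bundle. Top-dimensional classes on a closed oriented manifold are identified with numbers.

We use smoothing theory in the form of \cite[Essays IV and V]{KS}. In dimensions at least five, the obstructions to extending a smooth structure lie in the relative cohomology groups $H^{i+1}$ with coefficients $\pi_i(\mathrm{Top}/O)$. For $i\leq7$ these coefficient groups vanish, except for $\Z/2$ in degree $3$ and $\Theta_7$ in degree $7$.

We begin with the standard collapsing construction.

\begin{proposition}\label{prop:collapse}
The underlying space of a closed orbifold is an orbit space. Every connected orbit space is a collapsing limit, obtained by Cheeger deformation.
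\end{proposition}

\begin{proof}
The orthonormal frame bundle of a closed $n$-orbifold $X$ is a closed smooth manifold, and its quotient by $O(n)$ is $X$.

Now let $X=M/G$. Embed $G$ in a compact connected group $G'$ of larger dimension, and put $M'=G'\times_GM$. Then $M'/G'=X$ and $\dim M'>\dim X$. Choose an invariant metric $g$ on $M'$ and a bi-invariant metric $b$ on $G'$. The diagonal quotient of $(M'\times G',g+t^2b)$ defines a metric $g_t$ on $M'$ \cite{Cheeger}. By O'Neill's formula, $\sec(g_t)\geq\min\{0,\min\sec(g)\}$. The quotient metric on $X$ does not depend on $t$, and the orbits have diameter at most $t\operatorname{diam}(G',b)$. Let $t\to0$ and rescale by a fixed constant.
\end{proof}

Identify $\R^4$ with the quaternions, oriented by the complex structure of right multiplication by $i$. Let $I^*\subset Sp(1)$ act on the left, and put
\begin{equation*}
C=I^*\backslash\R^4,\qquad \bar C=I^*\backslash D^4,\qquad H=\partial\bar C.
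\end{equation*}
Thus $H$ is the Poincar\'e sphere. The normalizer of $I^*$ in $O(4)$ is generated by $I^*$ and the right multiplications. It preserves orientation, and its quotient by $I^*$ is $SO(3)$. An oriented Euclidean vector bundle $V\to S$ of rank three therefore has associated bundles $C(V)$, $\bar C(V)$ and $H(V)$, with fibres $C$, $\bar C$ and $H$.

A \emph{Poincar\'e orbifold} is a compact orbifold $X$ of dimension $5\leq n\leq8$, with only regular points on its boundary, whose singular points have local model $C\times\R^{n-4}$ or, if $n=8$, $C\times C$. Its underlying space is a topological manifold by the double suspension theorem; see \cite[Theorem A]{Lange}. Let $\Sigma$ be the singular set, and let $\Sigma_1\subset\Sigma$ be the complement of the finitely many points of type $C\times C$.

The pair $(C,C\setminus\{0\})$ has the cohomology of $(\R^4,\R^4\setminus\{0\})$, and deleting finitely many points from an eight-manifold does not change $H^4$. Hence there is a unique class
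\begin{equation*}
u\in H^4(X,X\setminus\Sigma;\Z)
\end{equation*}
that takes the value $1$ on each oriented normal slice $C$ of $\Sigma_1$. We also write $u$ for its images in $H^4(X,\partial X)$ and $H^4(X)$. It does not depend on an orientation of $X$.

\begin{lemma}\label{lem:ks}
The Kirby--Siebenmann class of a Poincar\'e orbifold, relative to the smooth structure on $X\setminus\Sigma$, is $u\bmod2$.
\end{lemma}

\begin{proof}
The class is determined by its restrictions to one chart $C\times\R^{n-4}$ on each component of $\Sigma_1$. In such a chart it is the Rokhlin invariant of $H$, which is $1$; see \cite{Siebenmann70} and \cite[Lemma 2.3]{GQ}.
\end{proof}

Let $T\subset SO(3)$ be the circle acting on $C$ by complex scalars. Let $x\in H^2(BT;\Z)$ be a generator, so that the universal class $p_1$ restricts to $x^2$. Let $R$ be the preimage of $\bar C$ in the minimal resolution of the $E_8$ singularity $C$. It is the negative $E_8$ plumbing, and the action of $T$ lifts to it. Put
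\begin{equation*}
E=\bar C\cup_H(-R).
\end{equation*}
This is a closed oriented four-orbifold with one singular point $v$, a $T$-action, and signature $\sigma(E)=8$.

The point $v$ defines an equivariant class $u\in H^4_T(E;\Z)$ as above, with $\int_Eu=1$. Since $E\times\R$ is a topological manifold, every bundle with fibre $E$ has a stable vertical tangent microbundle. Let $p\in H^4_T(E;\mathbb Q)$ be its universal first Pontryagin class, and set
\begin{equation*}
\Lambda=\tfrac12p-12u.
\end{equation*}

\begin{lemma}\label{lem:classes}
For a rank-three bundle $V$ over a smooth manifold $S$ of positive dimension,
\begin{equation}\label{eq:cone-classes}
u|_S=30p_1(V),\qquad p_1(C(V))|_S=p_1(S)+181p_1(V).
\end{equation}
The first identity holds integrally, and over any base complex. Moreover,
\begin{equation}\label{eq:integrals}
\int_E\Lambda=0,\qquad\int_E\Lambda^2=2480x^2,\qquad
\int_E\Lambda u=-\tfrac{539}{2}x^2,\qquad\int_Eu^2=30x^2.
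\end{equation}
\end{lemma}

\begin{proof}
Both $u|_S$ and the vertical Pontryagin class of $C(V)\times\R$ are characteristic classes of $V$. Since $H^4(BSO(3);\Z)=\Z p_1$, they are multiples of $p_1(V)$, and the multiples can be read off after restriction to $T$. The double cover of $T$ acts on $\R^4$ with weights $(x/2,x/2)$, and $\R^4\to C$ has degree $120$. Thus
\begin{equation*}
u|_v=120(x/2)^2=30x^2.
\end{equation*}
Write $p|_v=mx^2$. We determine $m$ by localization on $E$ \cite{AB,Meinrenken}. In the localization formula, the point $v$ contributes $\alpha|_v/(30x^2)$ to the integral of a class $\alpha$.

The central sphere of $R$ is fixed by $T$. Its normal bundle has weight $1$ and Chern class $c$ of degree $-2$. The three arms of the plumbing have lengths $\ell=1,2,4$. The holomorphic two-form on $R$ has weight $1$, so the two weights at any fixed point add up to $1$. The tangential weights at the two ends of an invariant sphere are opposite. Hence the isolated fixed points on an arm of length $\ell$ have weights $(-j,j+1)$ for $1\leq j\leq\ell$.

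On the central sphere $p=(x+c)^2$, so this sphere contributes $\int(x+c)^{2k-1}=-2(2k-1)x^{2k-2}$ to the integral of $p^k$. The total contribution of $R$, with its complex orientation, is therefore $J_kx^{2k-2}$, where
\begin{equation*}
J_k=-\Bigl(\frac{3\cdot5^k}{2}+\frac{2\cdot13^k}{6}+\frac{25^k}{12}+\frac{41^k}{20}\Bigr)-2(2k-1).
\end{equation*}
In particular,
\begin{equation*}
J_1=-\frac{539}{30},\qquad J_2=-\frac{7079}{30}.
\end{equation*}

The signature theorem for the topological manifold $E\times\CP^2$ gives $\int_Ep=3\sigma(E)=24$. Thus $24=m/30-J_1$, and $m=181$. This proves \eqref{eq:cone-classes} and $\int_E\Lambda=0$.

The class $u$ vanishes on $R$, and $\Lambda|_v=(\frac{181}{2}-360)x^2=-\frac{539}{2}x^2$. This gives the last two integrals in \eqref{eq:integrals}. Finally,
\begin{equation*}
\int_E\Lambda^2=\Bigl(\frac{539^2}{120}-\frac{J_2}{4}\Bigr)x^2=\frac{290521+7079}{120}\,x^2=2480x^2.\qedhere
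\end{equation*}
\end{proof}

\section{Exotic spheres and contractible orbifolds}\label{sec:spheres}

In this section all Poincar\'e orbifolds have dimension eight. For a closed oriented one, define
\begin{equation*}
\lambda=\tfrac12p_1(X)-12u\in H^4(X;\mathbb Q),\qquad
\mathcal I(X)=\bigl(\sigma(X),\ \lambda^2,\ \lambda u,\ u^2\bigr).
\end{equation*}
The vector $\mathcal I$ is additive under disjoint union and changes sign with the orientation. We call $X$ \emph{spin} if its regular part is spin.

By Alexander duality, $H_j(X,X\setminus\Sigma)\cong H^{8-j}(\Sigma)$. Therefore
\begin{equation}\label{eq:duality}
H_j(X,X\setminus\Sigma)=0\quad(j\leq3),\qquad
H_4(X,X\setminus\Sigma)\cong\Z\quad\text{if $\Sigma_1$ is connected}.
\end{equation}
In the second case, the map $H_4(X)\to H_4(X,X\setminus\Sigma)\cong\Z$ is evaluation of $u$.

\begin{lemma}\label{lem:closed}
There is a closed spin Poincar\'e orbifold $Z$, possibly disconnected, with $\mathcal I(Z)=(8,0,0,0)$.
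\end{lemma}

\begin{proof}
Let $B$ be a closed simply connected oriented smooth four-manifold. Let $X(B,y)\to B$ be the bundle with fibre $E$ associated to the principal $T$-bundle with Euler class $y\in H^2(B;\Z)$. It is a Poincar\'e orbifold whose singular set is a copy of $B$.

The canonical bundle of $R$ is trivial, with weight $1$. On the regular part of $X(B,y)$ we therefore have $w_2=w_2(B)+y\bmod2$. So $X(B,y)$ is spin if $y$ is characteristic. The signature is multiplicative because $B$ is simply connected, and $\lambda=\Lambda+\frac12p_1(B)$. Integration over the fibre and \eqref{eq:integrals} give
\begin{equation*}
\mathcal I(X(B,y))=\Bigl(8\sigma(B),\ 2480y^2,\ \frac{3\sigma(B)-539y^2}{2},\ 30y^2\Bigr).
\end{equation*}

The product $E\times E$ is a spin Poincar\'e orbifold with one point of type $C\times C$. On it $u=u_1+u_2$, where $u_1,u_2$ come from the two factors. Since $\int_Ep=24$, we have $p_1=24u$ and $\lambda=0$.

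Let $h$ generate $H^2(\CP^2;\Z)$, and let $K$ be a K3 surface, oriented to have signature $16$. Let $N$ be the closed smooth manifold obtained by capping the boundary connected sum of $28$ eight-dimensional $E_8$ plumbings with a disc \cite{KM}. We now have the following spin examples:
\begin{equation*}
\begin{array}{l|rrrr}
 & \sigma & \lambda^2 & \lambda u & u^2\\ \hline
X(\CP^2,3h) & 8 & 22320 & -2424 & 270\\
X(K,0) & 128 & 0 & 24 & 0\\
E\times E & 64 & 0 & 0 & 2\\
\HP^2 & 1 & 1 & 0 & 0\\
N & 224 & 0 & 0 & 0
\end{array}
\end{equation*}
Combining the first four rows with coefficients $-1$, $-101$, $135$ and $22320$ gives
\begin{equation*}
(18024,0,0,0),\qquad 18024=8\cdot2253.
\end{equation*}
Since $2253\equiv13\pmod{28}$, we have $\gcd(18024,224)=8$. A further integral combination with the last row is $(8,0,0,0)$.
\end{proof}

\begin{lemma}\label{lem:connected}
In Lemma \ref{lem:closed} one can arrange that $Z$ is three-connected, $\Sigma_1$ is nonempty and connected, and $Z\setminus\Sigma$ is simply connected.
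\end{lemma}

\begin{proof}
A point of $\Sigma_1$ has a neighborhood $I^*\backslash D^8$, where $D^8\subset\R^4\oplus\R^4$ and $I^*$ acts on the first summand. This neighborhood is a topological disc, because its boundary $H*S^3$ is a topological sphere.

Remove two such neighborhoods, and identify their boundaries by an isometry acting only on the factor $S^3$. Choose the isometry so that the result is oriented. This joins two components of $\Sigma_1$. Topologically the operation is a connected sum of two components of $Z$, or a connected sum with $S^1\times S^7$. It preserves $\mathcal I$. It also preserves the spin condition, which by \eqref{eq:duality} means that $w_2(Z)=0$. Using these operations, and ordinary connected sums for the smooth components, we make $Z$ and $\Sigma_1$ connected.

Next we perform smooth surgeries in $Y=Z\setminus\Sigma$, with framings compatible with the spin structure. The trace of each surgery is a Poincar\'e-type cobordism in which the singular set is $\Sigma\times[0,1]$. It is a topological manifold over which $u$ and $p_1$ extend, so $\mathcal I$ does not change.

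First kill the finitely generated group $\pi_1(Y)$ by surgeries on circles. Every loop in $Z$ can be pushed off $\Sigma$, so $Z$ becomes simply connected as well. By \eqref{eq:duality} and the relative Hurewicz theorem, the pair $(Z,Y)$ is then three-connected. Thus all classes in $\pi_2(Z)$ and $\pi_3(Z)$ are represented by smoothly embedded spheres in $Y$. Their normal bundles are trivial since $Y$ is spin. Surgeries on finitely many two-spheres, and then on finitely many three-spheres, make $Z$ three-connected and leave $Y$ simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Let $P$ be the eight-dimensional $E_8$ plumbing, oriented to have signature $-8$. It is parallelizable and three-connected, and its boundary generates $\Theta_7$ \cite{KM}. Let $W$ be the connected sum of $P$ with the orbifold $Z$ of Lemma \ref{lem:connected}, taken at interior regular points.

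Then $W$ is three-connected, $\partial W=\partial P$, and $Y=\operatorname{int}W\setminus\Sigma$ is simply connected. The intersection form on $H_4(W;\Z)$ is unimodular of signature zero, so it is hyperbolic over $\mathbb Q$. Since $\lambda^2=\lambda u=u^2=0$, the Poincar\'e duals of $\lambda$ and $u$ span a totally isotropic rational subspace. By Witt's theorem this subspace lies in a totally isotropic subspace of half the dimension. The integral points of the latter form a direct summand $L\subset H_4(W;\Z)$ of half rank such that
\begin{equation}\label{eq:lagrangian}
a\cdot b=0,\qquad u(a)=0,\qquad p_1(a)=2\lambda(a)+24u(a)=0\qquad(a,b\in L).
\end{equation}

The relations \eqref{eq:duality} hold for $(W,Y)$, and the Hurewicz theorem gives an exact sequence
\begin{equation*}
\pi_4(Y)\longrightarrow\pi_4(W)=H_4(W;\Z)\xrightarrow{\ u\ }\Z.
\end{equation*}
A basis of $L$ is therefore represented by smooth immersed spheres in $Y$. Their intersection numbers vanish, and $Y$ is simply connected. By the Whitney trick we may take them to be embedded and pairwise disjoint. Their normal bundles have zero Euler class and zero first Pontryagin class by \eqref{eq:lagrangian}, and so are trivial.

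Surgery on these spheres takes place in the regular part. It produces a Poincar\'e orbifold $W'$ with boundary $\partial P$. Since $L$ is an isotropic summand of half rank, the homology calculation of \cite[Lemma 7.1]{KM} shows that $W'$ is contractible. A compact contractible topological eight-manifold bounded by a topological sphere is homeomorphic to $D^8$, by the Poincar\'e conjecture and the generalized Schoenflies theorem. Boundary connected sums of copies of $W'$ give the required filling for each element of $\Theta_7$.

Now let $X$ be a closed PL manifold of dimension at most eight. The space $\mathrm{PL}/O$ is six-connected, so $X$ is smoothable if its dimension is at most seven. In dimension eight, the complement of an open PL ball is smoothable, and its boundary is a homotopy seven-sphere. Attach the orbifold filling of this sphere. By the Alexander trick, the resulting closed orbifold has underlying space homeomorphic to $X$. Proposition \ref{prop:collapse} completes the proof.
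\end{proof}

\section{Realizing the Kirby--Siebenmann class}\label{sec:realization}

We first show that certain disc bundles are homeomorphic to thickened cone bundles. We write $D(\xi)$ for the closed disc bundle of a vector bundle $\xi$.

\begin{lemma}\label{lem:disc}
Let $6\leq n\leq8$, and let $\xi$ be an oriented vector bundle of rank four over a closed connected smooth manifold $S^{n-4}$. If $n=8$, assume that $S$ is oriented and that
\begin{equation}\label{eq:normal-numbers}
e(\xi)=30t,\qquad p_1(\xi)=181t
\end{equation}
for an integer $t$. Then there are a Poincar\'e orbifold $O$ and a homeomorphism $h\colon O\to D(\xi)$ under which $u$ corresponds to the Thom class.
\end{lemma}

\begin{proof}
The rank-three bundle $\Lambda^+\xi$ satisfies $w_2(\Lambda^+\xi)=w_2(\xi)$. For $n\leq7$, let $V=\Lambda^+\xi$. For $n=8$, we have
\begin{equation*}
p_1(\Lambda^+\xi)=p_1(\xi)+2e(\xi)=241t\equiv t\pmod4.
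\end{equation*}
Modifying this bundle over a four-cell changes $p_1$ by an arbitrary multiple of $4$ and leaves $w_2$ unchanged. In this way we obtain $V$ with $w_2(V)=w_2(\xi)$ and $p_1(V)=t$.

The closed smooth manifold $H(V)$ has dimension at least five. The kernel of the surjection $\pi_1(H(V))\to\pi_1(S)$ is a quotient of $I^*$, so it is perfect. The smooth plus construction \cite{GT} gives a cobordism $Q$ from $H(V)$ to a closed manifold $H'$ such that
\begin{equation*}
\pi_1(H')\cong\pi_1(Q)\cong\pi_1(S),\qquad H_*(Q,H(V);\Z[\pi_1S])=0.
\end{equation*}
Put $O=\bar C(V)\cup_{H(V)}Q$. This is a Poincar\'e orbifold with singular set $S$. The inclusion $S\to O$ is a homotopy equivalence, and $\pi_1(\partial O)\cong\pi_1(O)$.

By Lemmas \ref{lem:ks} and \ref{lem:classes}, the absolute class $\ks(O)$ restricts on $S$ to $30p_1(V)\bmod2=0$. The higher smoothing obstructions vanish because $\dim S\leq4$. Hence the topological manifold $O$ has a smooth structure, unrelated to its orbifold structure.

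In this smooth structure the inclusion of $S$ is homotopic to a smooth embedding in the interior of $O$. This follows from general position if $n\leq7$, and from Haefliger's theorem \cite{Haefliger} if $n=8$. Let $\xi'$ be the normal bundle of the embedding.

The complement of an open tubular neighborhood is a cobordism between the sphere bundle of $\xi'$ and $\partial O$. Both ends and the cobordism have fundamental group $\pi_1(S)$. Excision and duality show that it is an $h$-cobordism. Enlarge the orbifold $O$ by attaching a smooth $h$-cobordism to its boundary, with torsion chosen so that the total torsion vanishes. The topological $s$-cobordism theorem \cite[Essay III]{KS} then gives a homeomorphism $O\cong D(\xi')$.

It remains to identify $\xi'$. The tangent bundle of $O$ along $H(V)$ is the pullback of $TS\oplus V\oplus\R$. The map $H^j(S;\Z/2)\to H^j(H(V);\Z/2)$ is injective for $j\leq3$, because the fibre is a homology three-sphere. Hence $w_1(\xi')=0$ and $w_2(\xi')=w_2(V)=w_2(\xi)$. The class $u$ generates $H^4(O,\partial O;\Z)$, so we can orient $\xi'$ to make $u$ its Thom class.

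An oriented bundle of rank four over a three-complex is determined by $w_2$. Thus $\xi'\cong\xi$ if $n\leq7$. If $n=8$, then \eqref{eq:cone-classes} gives
\begin{equation*}
e(\xi')=u|_S=30t,\qquad p_1(\xi')=p_1(O)|_S-p_1(S)=181t.
\end{equation*}
Since $H^4(S;\Z)$ is torsion free, the classes $w_2$, $e$ and $p_1$ determine the oriented bundle \cite{DW}. So $\xi'\cong\xi$ in this case too.
\end{proof}

The next lemma provides a submanifold to which this applies. The condition $\ks(X)^2=0$ enters here.

\begin{lemma}\label{lem:submanifold}
Under the hypotheses of Theorem \ref{thm:realization}, there are a closed smooth manifold $S^{n-4}$, an oriented rank-four vector bundle $\xi\to S$, and a locally flat embedding $D(\xi)\subset X$ such that the Thom class maps to $\ks(X)$ modulo $2$. If $n=8$, we can take $S$ to be connected and oriented, with $\xi$ satisfying \eqref{eq:normal-numbers}.
\end{lemma}

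\begin{proof}
We recall that the Thom class $MSO(4)\to K(\Z,4)$ is an eight-connected map \cite{Thom}. Indeed, over every prime field it induces an isomorphism on cohomology through degree seven and an injection in degree eight. So every class in $H^4(X;\Z)$ lifts to $MSO(4)$. By topological transversality (\cite[Essay III]{KS} and \cite[Section 9.5]{FQ}), every such class is dual to a closed topological submanifold $S$ with an oriented normal vector bundle $\xi$. If $n\leq7$, then $S$ has dimension at most three and is smoothable, and we apply this to any integral lift of $\ks(X)$.

Let $n=8$, and orient $X$. Choose an integral lift $w_0$ of $\ks(X)$ and put $w=15w_0$. This is again a lift of $\ks(X)$. Since $w_0^2$ is even,
\begin{equation*}
w^2=30t,\qquad t=15\,w_0^2/2\in3\Z.
\end{equation*}
Represent $w$ by $(S,\xi)$. After adding a trivial sphere if $S$ is empty and joining components by tubes, we may assume that $S$ is connected. It is oriented, and
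\begin{equation}\label{eq:adjunction}
e(\xi)=w^2=30t,\qquad p_1(\xi)=p_1(X)\,w-3\sigma(S).
\end{equation}
The second formula, applied to a representative of $w_0$, shows that $p_1(X)w_0$ is an integer. Hence $p_1(\xi)$ is divisible by $3$, and so is $p_1(\xi)-181t$.

Inside a chart of $X$ we may form the connected sum of $S$ with any closed oriented smooth four-manifold, embedded in a small ball. This preserves the class $w$. Adding copies of $\CP^2$ with either orientation changes $\sigma(S)$ by any prescribed integer. By \eqref{eq:adjunction} we can thus achieve $p_1(\xi)=181t$.

Finally, $TX|_S=TS\oplus\xi$ gives
\begin{equation*}
\langle\ks(S),[S]\rangle=\langle\ks(X),[S]\rangle=\langle\ks(X)^2,[X]\rangle=0.
\end{equation*}
So $S$ becomes smoothable after adding copies of $S^2\times S^2$ \cite[Section 8.6]{FQ}. This does not affect \eqref{eq:adjunction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
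Take $N=D(\xi)\subset X$ from Lemma \ref{lem:submanifold}. All cohomology groups in this proof have coefficients in $\Z/2$.

Suppose first that $n\geq6$, and put $Y=X\setminus\operatorname{int}N$. Lemma \ref{lem:disc}, applied to each component of $S$, gives a homeomorphism $h\colon O\to N$. It transports the orbifold structure of $O$ to $N$, and in particular gives $\partial N$ a smooth structure. We want to extend this smooth structure over $Y$.

Let $d\in H^3(\partial N)$ be the difference class between this structure and the standard one on the sphere bundle. The standard structure extends over $N$. So the obstruction to extending the transported structure over $N$ is the coboundary of $d$ in $H^4(N,\partial N)$. By Lemma \ref{lem:ks}, this obstruction is the Thom class. Hence $d$ is nonzero on every fibre sphere.

Let $o\in H^4(Y,\partial Y)=H^4(X,N)$ be the Kirby--Siebenmann obstruction to extending the structure over $Y$. The images in $H^4(X)$ of the obstructions on $N$ and on $Y$ add up to $\ks(X)$. The first image is already $\ks(X)$, so $o$ maps to zero. Therefore
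\begin{equation*}
o=\delta a\qquad\text{for some }a\in H^3(N)=H^3(S).
\end{equation*}

We remove $o$ by changing $h$. If $n=6$, then $a=0$. If $n=7$, then $a$ is dual to a finite set $c\subset S$. If $n=8$, it is dual to a union $c\subset S$ of embedded circles, whose normal bundles are trivial because $S$ is oriented. In both cases $c$ has a tubular neighborhood $c\times D^3$ over which $\xi$ is trivial. Identify the fibres there with the quaternions, and choose a smooth map $\gamma\colon D^3\to Sp(1)$ of degree one that equals $1$ near $\partial D^3$. The formula
\begin{equation*}
g(z,y,q)=(z,y,\gamma(y)q),\qquad (z,y)\in c\times D^3,
\end{equation*}
extended by the identity, defines an automorphism $g$ of $\xi$. Since $d$ is nonzero on the fibre spheres, $g$ changes $d$ by the pullback of the class dual to $c$, which is $a$. Replacing $h$ by $g\circ h$ therefore replaces $o$ by $o+\delta a=0$.

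For $n=6,7$ there is no further obstruction, and the smooth structure extends over $Y$. For $n=8$ we obtain a PL structure on $Y$ compatible with the smooth boundary. The smooth structure then extends over the complement of an open PL ball in $\operatorname{int}Y$. The new boundary component is a homotopy seven-sphere, and we fill it using Theorem \ref{thm:spheres}. By the Alexander trick this does not change the homeomorphism type of $Y$. In each case, $O\cup Y$ is a closed orbifold with underlying space homeomorphic to $X$.

Now suppose that $n=5$. Then $S$ is a union of circles and $N=D^4\times S$. Let $\Delta$ be a compact contractible topological four-manifold with boundary $H$ \cite{Freedman}. Its double is homeomorphic to $S^4$, so $\Delta$ embeds in $\operatorname{int}D^4$ with bicollared boundary. Put
\begin{equation*}
Y=X\setminus\operatorname{int}(\Delta\times S),\qquad X'=Y\cup_{H\times S}(\bar C\times S).
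\end{equation*}
Collapsing the complement of an open boundary collar of $\Delta$ gives a cell-like map $\Delta\to\bar C$, and hence a cell-like map $X\to X'$ between closed five-manifolds. This map is homotopic to a homeomorphism \cite{Siebenmann72}. Thus $\ks(X')$ is dual to the singular set of $\bar C\times S$.

As above, the obstruction to extending the smooth structure of $H\times S$ over $Y$ lies in $H^4(X',\bar C\times S)$ and maps to zero in $H^4(X')$. It vanishes because $H^3(\bar C\times S)=0$. So $X'$ is a closed orbifold homeomorphic to $X$.

The last assertion of the theorem follows from Proposition \ref{prop:collapse}.
\end{proof}

\section{Obstructions for orbit spaces}\label{sec:obstruction}

Let $\Theta^H_3$ be the homology cobordism group of oriented homology three-spheres, and let $\mu\colon\Theta^H_3\to\Z/2$ be the Rokhlin homomorphism. In a triangulated topological manifold $X^n$ with $n\geq5$, the link of each $(n-4)$-simplex is a homology three-sphere. Assigning the class of this link to the dual four-cell defines the Cohen--Sullivan cocycle
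\begin{equation}\label{eq:cocycle}
c\in C^4(X;\Theta^H_3),\qquad\text{which satisfies}\quad\mu_*[c]=\ks(X);
\end{equation}
see \cite{Cohen,GS,Matumoto}. The class of $H$ has infinite order in $\Theta_3^H$ \cite{FS}.

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $X=M/G$. The orbit-type stratification has a triangulation in which every open simplex is a smooth submanifold of a stratum \cite{Goresky,Verona}. Let $\tau$ be an $(n-4)$-simplex, with link $L$.

By the slice theorem, near an interior point of $\tau$ the pair $(X,\tau)$ is homeomorphic to
\begin{equation*}
\bigl(\R^{n-4}\times(W/K),\ \R^{n-4}\times\{0\}\bigr).
\end{equation*}
Here $K$ is an isotropy group, and $W$ is the complement in its slice representation of the fixed subspace tangent to $\tau$. Let $S(W)$ be the unit sphere of $W$. Both $\pi_1(L)$ and $\pi_1(S(W)/K)$ compute the local fundamental group of $X\setminus\tau$ at this point, so they are isomorphic.

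Since $W/K$ has dimension four, the sphere $S(W)$ is simply connected. Hence $\pi_1(S(W)/K)$ is a quotient of the finite group $\pi_0(K)$. By Perelman's elliptization theorem \cite{MT}, a homology three-sphere with finite fundamental group is $S^3$ or $\pm H$. Thus $c$ takes values in the infinite cyclic subgroup generated by $H$. We can write $c=w\cdot[H]$ with $w$ an integral cochain, and $w$ is a cocycle because $[H]$ has infinite order. Now \eqref{eq:cocycle} gives $\ks(X)=[w]\bmod2$.

For the second assertion, let $X$ be an eight-orbifold whose underlying space is a closed oriented topological manifold. By \cite[Theorem A]{Lange}, every local group is a product
\begin{equation*}
\Gamma_{\mathrm{rot}}\times P_1\times\dots\times P_k,
\end{equation*}
whose factors act on pairwise orthogonal subspaces. The group $\Gamma_{\mathrm{rot}}$ is generated by rotations with fixed subspaces of codimension two. Each $P_i$ is a copy of $I^*$ acting on $\R^4$ in the standard way. The links equal to $\pm H$ occur exactly along the set where $k\geq1$, so $[w]$ is dual, up to a universal sign, to this set.

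Let $S$ be the space of pairs consisting of a point of $X$ and one of the factors $P_i$ at that point. It is a closed oriented four-orbifold. The projection $S\to X$ is injective, except that each of the finitely many points with $k=2$ has two preimages. The other factors of the local group act trivially on the subspace belonging to $P_i$. So the normal cones form a bundle $C(V)$, for an $SO(3)$-bundle $V$ over the underlying space of $S$.

Near the zero section, the normal exponential map of an orbifold metric is a local homeomorphism $j\colon C(V)\to X$. The preimage under $j$ of the set where $k\geq1$ consists of the zero section and of the fibres over the preimages of the points with $k=2$. If there are $r$ such points, there are $2r$ such fibres, and each meets the zero section once. By \eqref{eq:cone-classes},
\begin{equation*}
\langle[w]^2,[X]\rangle\equiv\langle j^*[w],[S]\rangle\equiv30\langle p_1(V),[S]\rangle+2r\equiv0\pmod2.
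\end{equation*}
Thus $\ks(X)^2=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
Orbit spaces are triangulable. Conversely, let $X$ be a triangulated closed five-manifold. The cocycle $c$ takes values in a finitely generated subgroup $A\subset\Theta^H_3$. By Manolescu's theorem \cite{Manolescu}, $\mu$ vanishes on elements of order two. Hence $\mu|_A$ lifts to a homomorphism $A\to\Z/4$, and $\mathrm{Sq}^1\ks(X)=0$. The group $H^5(X;\Z)$ is $\Z$ or $\Z/2$, so the integral Bockstein of $\ks(X)$ vanishes as well. Thus $\ks(X)$ is integral, and Theorem \ref{thm:realization} applies.

For a closed simply connected six-manifold, $H^5(X;\Z)\cong H_1(X;\Z)=0$. Every class in $H^4(X;\Z/2)$ is then integral, and Theorem \ref{thm:realization} applies again.
\end{proof}

\begin{remark}\label{rem:scope}
The second condition in \eqref{eq:conditions} does not follow from the first. There are topological eight-manifolds with the homology of $\HP^2$ and nonzero Kirby--Siebenmann class \cite{KramerStolz}. For them $\ks$ is integral and $\ks^2\ne0$, so they underlie no orbifold. We do not decide whether they are collapsing limits. More generally, Theorem \ref{thm:obstruction} concerns orbit spaces and orbifolds, and we have not proved that \eqref{eq:conditions} is necessary for arbitrary limits with a lower sectional curvature bound.
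\end{remark}

\end{document}
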